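\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\mean}{mean}

\begin{document}

\begin{abstract}
Stadlmann~\cite{St} proved that $H_1=\liminf_{n\to\infty}(p_{n+1}-p_n)\leq 240$, and the record is now $186$. These results give no explicit information on where the small gaps occur. We construct a version of the Maynard--Tao sieve whose main terms can be evaluated exactly. Under the generalized Riemann hypothesis, it shows that $(x,2x]$ contains two primes differing by at most $246$ for every $x\geq 11/2$.
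\end{abstract}

\title{Bounded gaps between primes in every dyadic interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the location of bounded gaps between primes. Write $H_1=\liminf_{n\to\infty}(p_{n+1}-p_n)$. Building on work of Goldston, Pintz and Y{\i}ld{\i}r{\i}m~\cite{GPY}, Zhang~\cite{Zh} proved that $H_1$ is finite. Maynard~\cite{May} obtained $H_1\leq 600$ and Polymath~\cite{Pol} obtained $H_1\leq 246$, both using only moduli up to $x^{1/2}$. In 2026 Stadlmann~\cite{St} brought larger moduli back into the argument and proved $H_1\leq 240$. Her bound has since been lowered to $236$ by Song and Yue~\cite{SY}, to $212$ by Charton et al., and to $186$ by OpenAI; see the accounts in~\cite{Lew} and~\cite{Roe}.

\medskip
The sieve behind these results finds a small gap in $(x,2x]$ once $x$ is sufficiently large. There are effective versions of it (see~\cite{May2}), but we know of no explicit value for the threshold. It is natural to ask whether a threshold is needed at all, that is, whether bounded gaps satisfy Bertrand's postulate. We answer this under the generalized Riemann hypothesis for Dirichlet $L$-functions (GRH).

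\begin{thm}\label{thm:main}
Assume GRH. For every real $x\geq 11/2$, the interval $(x,2x]$ contains two primes which differ by at most $246$.
\end{thm}

The range of $x$ is best possible, since $(x,2x]$ contains only one prime when $5\leq x<11/2$. If $q_1<q_2<\cdots$ are the primes followed by a gap of at most $246$, the theorem shows that $q_{j+1}<2q_j$ for all $j$. The same proof also handles shorter intervals.

\begin{thm}\label{thm:short}
Assume GRH. For every real $x\geq\exp(500000)$, the interval $(x,x+x^{0.9995}]$ contains two primes which differ by at most $246$.
\end{thm}

A formally verified proof of GRH was announced by Alp\"oge in November 2026; see~\cite[Section~6.2]{Guo}. Granting it, both theorems are unconditional. We have not examined that proof, so we keep the hypothesis in the statements.

\medskip
We do not lower the numerical bound on $H_1$, and our constant is larger than $240$ and $186$. What improves is the range: ``infinitely often'' becomes ``at every scale''. The constant $246$ is the best one known from moduli up to $x^{1/2}$ (compare the search in~\cite{Roe}). To reach $240$ or $186$ for all $x$ by the existing routes, one would need equidistribution beyond $x^{1/2}$ with good explicit constants, and we have not obtained this.

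\subsection{Proof strategy}
The prime number theorem gives gaps of at most $246$ while $\log x\leq 240$. Beyond that point we need a sieve, and Polymath's argument has only about $0.1\%$ to spare. The usual asymptotic evaluation of a $50$-dimensional sieve is far too imprecise when $\log x$ is a few hundred.

\medskip
Our first step removes these errors altogether. A large prime divides at most one of $n+h_1,\dots,n+h_k$, so the $k$ coordinates are not independent. When $p\mid n+h_j$, we let $p$ mark a random set of coordinates containing $j$. With the right weights the marks become exactly independent, both on all residue classes and on the classes with $p\nmid n+h_i$. The main terms are then finite quadratic forms.

\medskip
The errors coming from GRH reduce the logarithm of the sieve level by an additive amount, which Polymath's margin covers only for very large $x$. Our second step is an additive gain which pays for this. After the primes up to $113$ are removed, the measure on each coordinate dominates Lebesgue measure plus an atom of mass $4.6$ at the origin. We prove that an atom of mass $\kappa$ raises the optimal ratio by at least $k\kappa$. This needs no knowledge of the optimal function, so Polymath's numerical result can be used as it stands.

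\medskip
The multidimensional weights are due to Maynard and Tao, and the epsilon enlargement to Polymath. The aim of a sieve with no error term is modelled on the Brun--Titchmarsh inequality of Montgomery and Vaughan~\cite{MV}. The device of attaching an interval of the measure $du/u$ to each prime appears in the work of Arratia~\cite{Arr}.

\subsection{Structure of the paper}
Section~\ref{sec:sieve} sets up the sieve and reduces the theorems to an eigenvalue bound. Section~\ref{sec:equi} proves the one consequence of GRH that we use. In Section~\ref{sec:param} we choose the parameters of the sieve, and in Section~\ref{sec:opt} we bound the eigenvalue. Section~\ref{sec:final} completes the proofs.

\subsection{Notation}
Throughout, $k=50$ and $0=h_1<\dots<h_k=246$ is an admissible tuple; one exists by~\cite[Theorem~3.3]{Pol}. The letter $p$ denotes a prime and $p^+$ the next prime. We put
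\[
X=\log x,\qquad P(n)=\prod_{i=1}^k(n+h_i),\qquad W=\prod_{p\leq113}p<e^{108}.
\]
The $h_i$ are even, so they are distinct modulo every prime $p\geq127$, that is, every prime not dividing $W$.

We write $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise. Euler's constant is $\gamma$. The average of a periodic function over a period is denoted by $\mean$. If $\rr$ is a $k$-tuple, $\rr^{(i)}$ is $\rr$ with its $i$th entry deleted.

\section{The GPY sieve}\label{sec:sieve}

\subsection{Important definitions}

\begin{defn}[Local factors]
For $p\geq127$ let
\[
g(p)=\Big(\frac{p-1}{p-k}\Big)^{1/(k-1)}-1,\qquad z(p)=\Big(1-\frac1p\Big)(1+g(p)),\qquad \beta(p)=\frac{p\,(z(p)-1)}{k}.
\]
Extend $g$ and $\beta$ multiplicatively to squarefree integers coprime to $W$. Set
\[
Z=\prod_{p\geq127}z(p),\qquad c=\frac{W}{\phi(W)Z}.
\]
\end{defn}

Expanding the logarithms gives $\log z(p)=\sum_{j\geq2}(50^j-50)/(49jp^j)$. With $u=50/p\leq 50/127$, this is at most $(-\log(1-u)-u)/49\leq35.2/p^2$. Hence $Z$ converges, and
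\begin{equation}\label{eq:local}
1\leq z(p)\leq1+\frac{36}{p^2},\qquad 0\leq\beta(p)\leq\frac{0.72}{p},\qquad \frac1p\leq\log(1+g(p))\leq g(p)\leq g(127)<0.0102.
\end{equation}

\begin{defn}[Support]
A level function assigns a number $\ell(p)>0$ to each prime $p\geq127$, with $\ell(p)\to\infty$. For squarefree $r$ coprime to $W$ put $\ell(r)=\sum_{p\mid r}\ell(p)$. Given $L>0$, let $L_\pm=(1\pm\frac1{25})L$. Let $\Omega$ be the finite set of such $r$ with $\ell(r)\leq L_+$, and let $\cP$ be the set of primes in $\Omega$. The level of a tuple is the sum of the levels of its entries, and
\[
\cT=\{\rr\in\Omega^k:\ell(\rr)\leq L_+\}.
\]
\end{defn}

\begin{defn}[Key sums]\label{def:sums}
Let $m:\Omega\to(0,\infty)$. On tuples, $m$ and $g$ denote the products of their values on the entries. For $F:\Omega^k\to\mathbb{R}$ supported on $\cT$, define
\begin{gather*}
G_i(\rr)=1_{\ell(\rr^{(i)})\leq L_-}\sum_{r\in\Omega}m(r)F(r_1,\dots,r_{i-1},r,r_{i+1},\dots,r_k),\\
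I(F)=\sum_{\rr}m(\rr)F(\rr)^2,\qquad J(F)=\sum_{i=1}^k\sum_{\rr^{(i)}}m(\rr^{(i)})G_i(\rr)^2.
\end{gather*}
Here $G_i$ does not depend on $r_i$. Let $\lambda(m)$ be the maximum of $J(F)/I(F)$ over $F\neq0$.
\end{defn}

Given $y$, we write $\delta=y/3$ and use the cutoff $\Phi(t)=\max\{0,1-|t-x-\delta|/\delta\}$. It has integral $\delta$. If $\delta\geq246$ and $\Phi(n)\neq0$, then every $n+h_i$ lies in $(x,x+y]$.

\subsection{Main sieve statement}

\begin{prop}\label{prop:sieve}
Let $X\geq240$ and $738\leq y\leq x$. Fix a level function and $L>0$. Suppose that there are $Q,D,K\geq1$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item Every $r\in\Omega$ satisfies $r\leq Q$, and $8WDQ^2X\leq\delta$.
\item If $\Phi(n)\neq0$, then $\sum_{d\mid P(n),\,d>D}\beta(d)\leq1/(4X)$, where $d$ is squarefree and coprime to $W$.
\item We have $\sum_{r\in\Omega,\,\ell(r)\leq t}r\leq Ke^{2t}$ for $t\geq0$, and $1500\,e^{77.7}Ke^{2L}X^2\sqrt x\leq y$.
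\item We have $c\prod_{p\in\cP}(1+g(p))\leq X$.
\item For every $i$ and every primitive character $\chi$ of conductor $q\leq\delta/4$,
\[
\Big|\sum_n\Phi(n)\vartheta(n+h_i)\chi(n+h_i)-\delta1_{q=1}\Big|\leq5X\sqrt x.
\]
\end{enumerate}
If $\lambda(cg)\geq X+3$, then $(x,x+y]$ contains two primes which differ by at most $246$.
\end{prop}

For the rest of this section we assume (1)--(5) and write $\lambda=\lambda(cg)$.

\subsection{Construction of sieve weights}
For $p\in\cP$, $n\in\mathbb{Z}$ and $S\subseteq\{1,\dots,k\}$, define
\[
w_p(n,S)=\begin{cases}
1&\text{if $p\nmid P(n)$ and $S=\emptyset$,}\\
(p-k)g(p)^{|S|}/|S|&\text{if $p\mid n+h_j$ for some $j\in S$,}\\
0&\text{otherwise.}
\end{cases}
\]
We think of $S$ as the set of coordinates marked by $p$.

\begin{lemma}\label{lem:kernel}
Let $p\in\cP$ and $1\leq i\leq k$, and write $g=g(p)$.
\begin{enumerate}[{\rm(a)}]
\item For all $n$ and all $S$ respectively,
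\[
\sum_Sw_p(n,S)=1+\beta(p)1_{p\mid P(n)},\qquad \frac1p\sum_{n\bmod p}w_p(n,S)=z(p)\frac{g^{|S|}}{(1+g)^k}.
\]
\item For $n\not\equiv-h_i\pmod p$ and for $S\not\ni i$ respectively,
\[
\sum_{S\not\ni i}w_p(n,S)=1,\qquad \frac1{p-1}\sum_{\substack{n\bmod p\\ n\not\equiv-h_i}}w_p(n,S)=\frac{g^{|S|}}{(1+g)^{k-1}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $(p-k)(1+g)^{k-1}=p-1$ and $(p-k)(1+g)^k=pz(p)$. The sums over $S$ equal $1$ if $p\nmid P(n)$. Otherwise $p\mid n+h_j$ for exactly one $j$, and they are evaluated by the identity
\[
\sum_{S:\,j\in S\subseteq A}\frac{g^{|S|}}{|S|}=\frac{(1+g)^{|A|}-1}{|A|}\qquad(j\in A).
\]
For the sums over $n$, note that $\sum_{n\bmod p}w_p(n,S)=(p-k)g^{|S|}$ for every $S$, and that the class $-h_i$ contributes nothing if $i\notin S$.
\end{proof}

Consider configurations $\bS=(S_p)_{p\in\cP}$. Let $\E$ denote expectation when the events $i\in S_p$ are independent and have probability $g(p)/(1+g(p))$. Put $\psi_{p,i}=1$ if $i\notin S_p$ and $\psi_{p,i}=-1/g(p)$ if $i\in S_p$. These variables are independent, with mean $0$ and variance $1/g(p)$. So the products
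\[
\psi_\rr=\prod_{i=1}^k\prod_{p\mid r_i}\psi_{p,i}\qquad(\rr\in\Omega^k)
\]
are orthogonal, and $\E\psi_\rr^2=1/g(\rr)$. The entries of $\rr$ need not be coprime. Let $\psi_{\rr^{(i)}}$ be the same product with the index $i$ omitted.

Take $m=cg$ and choose $F$ with $I(F)=c^k$ and $J(F)=\lambda c^k$. Define functions of $\bS$ by
\[
f=\sum_\rr g(\rr)F(\rr)\psi_\rr,\qquad f_i=\sum_\rr g(\rr)F(\rr)\psi_{\rr^{(i)}},\qquad v_i=\frac1c\sum_{\rr^{(i)}}g(\rr^{(i)})G_i(\rr)\psi_{\rr^{(i)}}.
\]
Then $v_i$ consists of the terms of $f_i$ with $\ell(\rr^{(i)})\leq L_-$. Orthogonality gives
\begin{equation}\label{eq:norms}
\E f^2=1,\qquad \sum_{i=1}^k\E\big(v_i(2f_i-v_i)\big)=\sum_{i=1}^k\E v_i^2=\frac{\lambda}{c}.
\end{equation}
We have $f=f_i$ on the event that no $S_p$ contains $i$. This event has probability $\prod_{p\in\cP}(1+g(p))^{-1}$ and is independent of $f_i$. By (4) and orthogonality,
\begin{equation}\label{eq:crude}
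\E v_i^2\leq\E f_i^2\leq\frac Xc,\qquad \E(2f_i-v_i)^2\leq\frac{4X}{c}.
\end{equation}

For $p\mid W$, let $s_p\geq\max\{1,p-k\}$ be the number of classes $n\bmod p$ with $p\nmid P(n)$. Our sieve weight is the non-negative periodic function
\[
\nu(n)=\nu_0(n)\sum_{\bS}f(\bS)^2\prod_{p\in\cP}w_p(n,S_p),\qquad\text{where}\quad \nu_0(n)=\prod_{p\mid W}\frac{p}{s_p}1_{p\nmid P(n)}.
\]
By Lemma~\ref{lem:kernel}(a), the Chinese remainder theorem and \eqref{eq:norms},
\begin{equation}\label{eq:mean}
\mean\nu=\prod_{p\in\cP}z(p)\leq Z.
\end{equation}

\subsection{Bounds for the sieve sums}

\begin{lemma}\label{lem:upper}
We have $\sum_n\Phi(n)\nu(n)\leq(1+\frac1{4X})^2\delta Z$.
\end{lemma}

\begin{proof}
Independently for each $p\in\cP$ and each class $n\bmod p$, choose a set $S_p(n)$ with probability proportional to $w_p(n,S_p(n))$. Let $\E'$ denote the average over these choices, and put $u(n)=f((S_p(n))_p)$. By Lemma~\ref{lem:kernel}(a),
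\[
\nu(n)=\nu_0(n)b(n)\,\E'u(n)^2,\qquad b(n)=\sum_{d\mid P(n)}\beta(d),
\]
where $d$ runs over squarefree products of primes in $\cP$.

Fix the choices. The term of $u$ indexed by $\rr\in\cT$ has period $[r_1,\dots,r_k]$, which lies in $\Omega$. So $u$ is a linear combination of exponentials with rational frequencies of denominator at most $Q$. The same is true of $j\mapsto u(n_0+qj)$ for any class $n_0\bmod q$. By the dual form of the large sieve inequality~\cite[Theorem~1]{MV}, the sum of the square of such a function over $N$ consecutive integers is at most $N+Q^2$ times its mean square. We apply this to each of the intervals $\{t:\Phi(t)>s\}$ and integrate over $0<s<1$. For $q\leq WD$ this gives, by (1),
\begin{equation}\label{eq:ls}
\sum_{n\equiv n_0\,(q)}\Phi(n)u(n)^2\leq(\delta+2qQ^2)\mean\big(1_{n\equiv n_0\,(q)}u^2\big)\leq\Big(1+\frac1{4X}\Big)\delta\,\mean\big(1_{n\equiv n_0\,(q)}u^2\big).
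\end{equation}

Let $b^*(n)$ be $1/(4X)$ plus the terms of $b(n)$ with $d\leq D$. By (2), $b(n)\leq b^*(n)$ when $\Phi(n)\neq0$. Since $b\geq1$, we also have $b^*\leq(1+\frac1{4X})b$ everywhere. The function $\nu_0b^*$ is a non-negative combination of indicators of residue classes to moduli at most $WD$. Hence \eqref{eq:ls} gives
\[
\sum_n\Phi(n)\nu_0(n)b(n)u(n)^2\leq\Big(1+\frac1{4X}\Big)^2\delta\,\mean(\nu_0bu^2).
\]
Now apply $\E'$ and use \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\sum_{i=1}^k\sum_n\Phi(n)\vartheta(n+h_i)\nu(n)\geq(\lambda-1)\delta Z$.
\end{lemma}

\begin{proof}
Fix $i$ and let $V=W\prod_{p\in\cP}p$. By (1), all prime factors of $V$ are less than $x$, so only $n$ with $(n+h_i,V)=1$ contribute. A function on these classes $n\bmod V$ has a unique expansion $\sum_\chi a_\chi\chi(n+h_i)$ in characters modulo $V$. Write $\|\cdot\|_A=\sum_\chi|a_\chi|$, which is a submultiplicative norm, and write $\|\cdot\|_2$ for the root mean square over these classes.

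Independently for each $p\in\cP$ and each class $n\not\equiv-h_i\pmod p$, choose $S_p(n)\not\ni i$ with probability $w_p(n,S_p(n))$. Lemma~\ref{lem:kernel}(b) shows that these probabilities sum to $1$. Let $\E'$ denote the average over the choices. Let $u_-(n)$ and $u_+(n)$ be the values of $v_i$ and $2f_i-v_i$ at $(S_p(n))_p$. In the definition of $\nu$ we discard all configurations in which $i$ is marked, and then use $f_i^2\geq v_i(2f_i-v_i)$. This gives
\[
\nu(n)\geq\nu_i(n):=\nu_0(n)\,\E'\big(u_-(n)u_+(n)\big).
\]
If $n$ is uniform on the classes considered, then by Lemma~\ref{lem:kernel}(b) the marks on the coordinates $j\neq i$ have exactly the law defining $\E$. So the coefficient of the principal character in $\nu_i$ is
\begin{equation}\label{eq:principal}
\frac{W}{\phi(W)}\E\big(v_i(2f_i-v_i)\big).
\end{equation}

Next we bound $\|\nu_i\|_A$. For fixed choices, $u_\pm$ involves only characters whose conductor $r\in\Omega$ has $\ell(r)\leq L_\pm$. By (3) there are at most $Ke^{2L_\pm}$ of them, so $\|u_\pm\|_A\leq K^{1/2}e^{L_\pm}\|u_\pm\|_2$. The Cauchy--Schwarz inequality and \eqref{eq:crude} give
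\[
\E'\|u_-u_+\|_A\leq Ke^{2L}\big(\E v_i^2\big)^{1/2}\big(\E(2f_i-v_i)^2\big)^{1/2}\leq\frac{2Ke^{2L}X}{c}.
\]
For $p\mid W$, divide the $p$-factor of $\nu_0$ by $p/(p-1)$. The result has principal coefficient $1$, and the squared moduli of all its coefficients sum to $(p-1)/s_p$. Its $A$-norm is therefore at most $1+\sqrt{(p-2)((p-1)/s_p-1)}$. It follows that
\[
\log\Big(\frac{\phi(W)}{W}\|\nu_0\|_A\Big)\leq\sum_{p\leq47}\log(p-1)+\sum_{53\leq p\leq113}\log\Big(1+7\sqrt{\frac{p-2}{p-50}}\Big)<39+38.7=77.7.
\]
Thus $\|\nu_i\|_A\leq2e^{77.7}Ke^{2L}XZ$.

Every character occurring in $\nu_i$ has conductor at most $WQ^2\leq\delta/4$, so (5) applies to it. By \eqref{eq:norms} and \eqref{eq:principal}, the main terms for $i=1,\dots,k$ add up to $\lambda\delta Z$. By (3), the errors add up to at most
\[
50\cdot2e^{77.7}Ke^{2L}XZ\cdot5X\sqrt x\leq\delta Z.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sieve}}
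Suppose that for each $n$ with $\Phi(n)\neq0$, at most one of the $n+h_i$ is prime. Then $\sum_i\vartheta(n+h_i)\leq X+\log2$ for these $n$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\lambda-1\leq(X+\log2)\Big(1+\frac1{4X}\Big)^2<X+2,
\]
which contradicts $\lambda\geq X+3$. \qed

\section{Equidistribution estimates}\label{sec:equi}

The following lemma is the only place where GRH is used.

\begin{lemma}\label{lem:grh}
Assume GRH. If $X\geq240$ and $738\leq y\leq x$, then condition {\rm(5)} of Proposition~\ref{prop:sieve} holds.
\end{lemma}

\begin{proof}
Put $x_0=x+\delta+h_i$. The function $\Phi(t-h_i)$ is supported in $[x,2x]$, and its Mellin transform is
\[
\widetilde\Phi(s)=\frac{(x_0+\delta)^{s+1}-2x_0^{s+1}+(x_0-\delta)^{s+1}}{\delta s(s+1)}.
\]
The explicit formula reads
\[
\sum_n\Lambda(n)\chi(n)\Phi(n-h_i)=\delta1_{q=1}-\sum_\rho\widetilde\Phi(\rho),
\]
where $\rho$ runs over all zeros of $L(s,\chi)$. The trivial zeros contribute at most $\delta/(x-1)\leq1$.

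Let $T=4x/\delta\geq12$. For $\rho=\frac12+i\tau$, the trivial bound and the formula for $\widetilde\Phi$ give
\[
|\widetilde\Phi(\rho)|\leq\min\Big\{\frac{\delta}{\sqrt x},\frac{4(2x)^{3/2}}{\delta\tau^2}\Big\}\leq\frac{\delta}{\sqrt x}\cdot\frac{2T^2}{T^2+\tau^2}=8\sqrt x\,\frac{T}{T^2+\tau^2}.
\]
Put $s=\frac12+T$ and let $\mathfrak a\in\{0,1\}$ be the parity of $\chi$. The Hadamard product~\cite[Chapter~12]{Dav} gives, for the sum over non-trivial zeros,
\[
\sum_\rho\frac{T}{T^2+\tau^2}=\frac12\log\frac q\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mathfrak a}2\Big)+\operatorname{Re}\frac{L'}{L}(s,\chi)+1_{q=1}\Big(\frac1s+\frac1{s-1}\Big).
\]
We have $(\Gamma'/\Gamma)(t)\leq\log t$, and the last two terms add up to less than $0.2$. So the right side is at most $\frac12\log(qT)\leq X/2$, and the non-trivial zeros contribute at most $4X\sqrt x$. Finally, proper prime powers contribute at most $1.43\sqrt{2x}$ by~\cite[Theorem~13]{RS}.
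\end{proof}

\section{Finding permissible parameters}\label{sec:param}

\subsection{The level function}
For $p\geq127$ define
\begin{equation}\label{eq:level}
a=e^{-\gamma}c,\qquad t_p=a\prod_{127\leq p'<p}(1+g(p')),\qquad \ell(p)=t_p-0.22\max\{2a-t_p,0\}.
\end{equation}
The intervals $[t_p,t_{p^+})$ partition $[a,\infty)$, and
\begin{equation}\label{eq:block}
\int_{t_p}^{t_{p^+}}\frac{du}{u}=\log(1+g(p)).
\end{equation}
The function $\ell(p)$ is increasing, and $0.78\,t_p\leq\ell(p)\leq t_p$. We use this level function from now on.

\begin{prop}\label{prop:param}
Let $X\geq240$, $738\leq y\leq x$ and $0<L\leq X/4$. Put
\[
Q=e^{1.5L},\qquad D=16X^2e^{41+0.08X},\qquad K=e^{3.1}X^{1.07}.
\]
Then conditions {\rm(2)} and {\rm(4)} of Proposition~\ref{prop:sieve} hold, as do the first inequalities in {\rm(1)} and {\rm(3)}. Moreover $c>4.6$, and
\begin{equation}\label{eq:mass}
c\sum_{\ell(r)\leq t}g(r)\geq t+4.6\qquad(t\geq0).
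\end{equation}
\end{prop}

\subsection{Preliminary lemmas}
Let $E_p=e^{-\gamma}\prod_{p'<p}(1-1/p')^{-1}$. Theorems~8 and~23 of Rosser and Schoenfeld~\cite{RS} give
\begin{equation}\label{eq:mertens}
E_p\geq\log p-\frac1{2\log p}\quad\text{for all }p,\qquad \log p\leq E_p\leq\log p+\frac2{\sqrt p}\quad\text{for }p\leq10^8.
\end{equation}

\begin{lemma}\label{lem:tp}
We have $4.65\leq a\leq4.9$ and $t_p\geq\log p-0.3$. If $t_p\geq2a$, then $t_p\geq\log p-0.03$.
\end{lemma}

\begin{proof}
By the definition of $c$, we have $t_p=E_pe^{-\eta_p}$ with $\eta_p=\sum_{p'\geq p}\log z(p')$. Since $\sum_pp^{-2}=0.452247\ldots$ and $\sum_{p\leq113}p^{-2}>0.450870$, we have $\sum_{p\geq127}p^{-2}<0.00138$. Comparison with the odd integers gives $\sum_{p'\geq p}p'^{-2}\leq1/(2(p-1))$. So \eqref{eq:local} yields
\[
0\leq\eta_p\leq\min\Big\{0.05,\frac{18}{p-1}\Big\}.
\]
As $a=t_{127}$ and $E_{127}=4.892\ldots$, the bounds for $a$ follow.

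We also get $\eta_p\log p\leq0.05\log361<0.3$ for all $p$, and $\eta_p\log p<0.02$ for $p>9000$. For $p\leq10^8$, \eqref{eq:mertens} gives $t_p\geq\log p-\eta_p\log p$, and it shows that $t_p\geq2a\geq9.3$ forces $p>9000$. For $p>10^8$ it gives $t_p\geq\log p-0.028$.
\end{proof}

Let $\omega$ be Buchstab's function. It is continuous, with $u\omega(u)=1$ for $1\leq u\leq2$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$. We recall that $\frac12\leq\omega\leq1$, that $\omega(u)\to e^{-\gamma}$, and that $\omega(u)\geq0.5607$ for $u\geq3$; see~\cite{CG}. We also use the expansion
\begin{equation}\label{eq:buch}
u\omega(u)=1+\sum_{j\geq1}\frac1{j!}\mathop{\int\dots\int}_{\substack{u_1,\dots,u_j\geq1\\u_1+\dots+u_j\leq u-1}}\frac{du_1\cdots du_j}{u_1\cdots u_j},
\end{equation}
which holds because both sides satisfy the same delay equation.

\begin{lemma}\label{lem:buch}
For $u\geq3$ we have $e^\gamma u\omega(u)\geq u-0.01$.
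\end{lemma}

\begin{proof}
For $u\leq7$ this follows from $0.5607e^\gamma>1-0.0014$. For $u>2$ we have $u\omega'(u)=\omega(u-1)-\omega(u)$, so by induction $|\omega'(u)|\leq1/n!$ for $u>n\geq1$. If $n\leq u\leq n+1$ and $n\geq7$, then $|\omega(u)-e^{-\gamma}|\leq2/n!$, and $2e^\gamma(n+1)/n!<0.01$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:param}}
We have $c=e^\gamma a>4.6$. We check the other assertions in turn.

\medskip
\underline{The inequality \eqref{eq:mass}}: As $0.99a>4.6$, it is enough to obtain the lower bound $t+0.99a$. If $t\leq0.78a$, the term $r=1$ suffices.

If $0.78a\leq t\leq2a$, write $t=a(0.78+1.22(v-1))$ with $1\leq v\leq2$. All primes with $t_p\leq va$ have $\ell(p)\leq t$, and by \eqref{eq:block} their values $g(p)$ sum to at least $\log v\geq(v-1)\log2$. Together with $r=1$ they contribute at least $e^\gamma a(1+(v-1)\log2)\geq t+a$.

Now let $t\geq2a$. To a tuple $(u_1,\dots,u_j)\in[a,\infty)^j$ attach the product $r$ of those primes whose interval $[t_p,t_{p^+})$ contains some $u_l$. Then $\ell(r)\leq u_1+\dots+u_j$. Give the $j$-tuples the measure $\frac1{j!}\prod du_l/u_l$. By \eqref{eq:block}, the tuples of all lengths attached to a given $r$ have total measure $\prod_{p\mid r}(e^{\log(1+g(p))}-1)=g(r)$. With $u=1+t/a$, \eqref{eq:buch} and Lemma~\ref{lem:buch} therefore give
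\[
c\sum_{\ell(r)\leq t}g(r)\geq c\,u\omega(u)\geq a(u-0.01)=t+0.99a.
\]

\medskip
\underline{Condition (1)}: By Lemma~\ref{lem:tp}, $\log p\leq t_p+0.3\leq1.07t_p\leq1.4\ell(p)$. So $r\leq e^{1.4L_+}\leq Q$ for $r\in\Omega$.

\medskip
\underline{Condition (2)}: There are $1199$ primes in $[127,10^4]$, and by \eqref{eq:mertens} their reciprocals sum to at most $\log(E_{10007}/E_{127})<0.64$. By the Cauchy--Schwarz inequality, the sum of $p^{-1/2}$ over these primes is less than $28$. Since $\log P(n)\leq51X$, the prime factors of $P(n)$ above $10^4$ add at most $0.51X/\log10^4<0.0555X$. Using \eqref{eq:local} we get
\[
\sum_{d\mid P(n),\,d>D}\beta(d)\leq D^{-1/2}\prod_{\substack{p\mid P(n)\\p\geq127}}\Big(1+\frac{0.72}{\sqrt p}\Big)\leq D^{-1/2}e^{20.5+0.04X}=\frac1{4X}.
\]

\medskip
\underline{Condition (3)}: By Rankin's trick,
\[
\sum_{r\in\Omega,\,\ell(r)\leq t}r\leq e^{2t}\exp\Big(\sum_{p\in\cP}\frac1p\,e^{2(\log p-\ell(p))}\Big).
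\]
We bound $1/p$ by the integral \eqref{eq:block}. If $t_p<2a$, then $t_{p^+}-t_p\leq0.1$. For $u\in[t_p,t_{p^+})$ we then have $\log p-\ell(p)\leq0.322+0.22(2a-u)$. These primes contribute at most
\[
\frac1a\int_a^{2a+0.1}e^{0.644+0.44(2a-u)}\,du=\frac{e^{0.644+0.44a}-e^{0.6}}{0.44a}<6.8,
\]
since the middle expression is increasing for $4.65\leq a\leq4.9$. For the other primes in $\cP$ we have $\log p-\ell(p)\leq0.03$, and their intervals lie in $[9.3,1.02L_+]$. As $L_+\leq0.26X$, they contribute at most $e^{0.06}\log(X/35)$. The total is less than $3.1+1.07\log X=\log K$.

\medskip
\underline{Condition (4)}: Let $p$ be the least prime $\geq127$ outside $\cP$. Then
\[
c\prod_{p'\in\cP}(1+g(p'))=e^\gamma t_p\leq e^\gamma\max\{a,\,1.02L_+/0.78\}\leq X.
\]
This completes the proof. \qed

\section{The optimization problem}\label{sec:opt}

We use the following result of Polymath~\cite[Theorem~3.13]{Pol}, written there as $M_{50,1/25}>4.0043$ and rescaled here by the factor $L$. There is a square-integrable function $F_0$ on $[0,\infty)^k$, supported on $t_1+\dots+t_k\leq L_+$, with
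\begin{equation}\label{eq:polymath}
\sum_{i=1}^k\int_{\sum_{j\neq i}t_j\leq L_-}\Big(\int_0^\infty F_0\,dt_i\Big)^2\prod_{j\neq i}dt_j>4.0043\,L\int F_0^2.
\end{equation}

\begin{prop}\label{prop:opt}
Let $m:\Omega\to(0,\infty)$ and $0\leq\kappa<m(1)$. Suppose that $\sum_{\ell(r)\leq t}m(r)\geq t+\kappa$ for $0\leq t\leq L_+$. Then
\[
\lambda(m)\geq4.0043L+k\kappa.
\]
\end{prop}

\subsection{Comparison with the integrals}

\begin{lemma}\label{lem:transport}
Proposition~\ref{prop:opt} holds when $\kappa=0$.
\end{lemma}

\begin{proof}
Order $\Omega$ by increasing level. Starting at $0$, lay out consecutive intervals $U_r$ of length $m(r)$, open on the left and closed on the right. They cover $(0,L_+]$. If $t\in U_r$ and $t\leq L_+$, then $\ell(r)\leq t$. Indeed, otherwise all elements of level at most $t$ would precede $r$, and their total mass would be less than $t$.

Let $F(\rr)$ be the root mean square of $F_0$ on the box $\prod_jU_{r_j}$. Then $F$ is supported on $\cT$ and $I(F)=\int F_0^2$. Fix $i$ and a box $B=\prod_{j\neq i}U_{r_j}$ which meets the region $\sum_{j\neq i}t_j\leq L_-$. Then $\ell(\rr^{(i)})\leq L_-$, and the triangle and Cauchy--Schwarz inequalities give
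\[
\Big\|\int_0^\infty F_0\,dt_i\Big\|_{L^2(B)}\leq\sum_{r\in\Omega}m(r)^{1/2}\|F_0\|_{L^2(B\times U_r)}=m(\rr^{(i)})^{1/2}G_i(\rr).
\]
Squaring and summing over $B$ and $i$ shows that $J(F)$ is at least the left side of \eqref{eq:polymath}.
\end{proof}

\subsection{The gain from an atom}

\begin{lemma}\label{lem:atom}
If $m(1)$ is increased by $\kappa\geq0$ and the other masses are unchanged, then $\lambda(m)$ increases by at least $k\kappa$.
\end{lemma}

\begin{proof}
The number $\lambda=\lambda(m)>0$ is the largest eigenvalue of the operator $\mathcal LF=1_\cT\sum_jG_j$. This operator is self-adjoint and positive semidefinite for the inner product with weights $m(\rr)$.

Consider the closed cone of non-negative symmetric functions supported on $\cT$ whose value never decreases when an entry of $\rr$ is replaced by $1$. Since $\ell(1)=0$, the cone contains $1_\cT$ and is preserved by $\mathcal L$. The sequence $\lambda^{-n}\mathcal L^n1_\cT$ converges to the projection of $1_\cT$ onto the top eigenspace. This projection is non-zero, because the absolute value of a maximizer of $J/I$ is again a maximizer. So the cone contains a top eigenfunction $F$.

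For this $F$ we claim that
\begin{equation}\label{eq:key}
\lambda F(\rr)\geq kG_i(\rr)\qquad\text{whenever }r_i=1.
\end{equation}
We may suppose that $G_i(\rr)\neq0$, so that $\rr\in\cT$ and $\lambda F(\rr)=\sum_jG_j(\rr)$. For $j\neq i$, symmetry shows that $G_j(\rr)$ is the value of $G_i$ at the tuple obtained from $\rr$ by replacing $r_j$ with $1$. This is at least $G_i(\rr)$, which proves \eqref{eq:key}.

Now keep $F$ fixed and differentiate $I(F)$ and $J(F)$ with respect to $s=m(1)$. Write
\[
\langle A,B\rangle_i=\sum_{\rr:\,r_i=1}m(\rr^{(i)})A(\rr)B(\rr).
\]
When $G_j^2$ is expanded, each term of the $j$th sum in $J$ contains two masses from coordinate $j$ and one from every other coordinate. Hence
\[
I'=\sum_i\langle F,F\rangle_i,\qquad J'=\sum_i\Big(2\langle F,G_i\rangle_i+\sum_{j\neq i}\langle F,G_j\rangle_i\Big).
\]
The eigenvalue equation and \eqref{eq:key} give
\[
J'-\lambda I'=\sum_i\langle F,G_i\rangle_i\geq\frac k\lambda\sum_i\langle G_i,G_i\rangle_i=\frac k\lambda J=kI.
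\]
Thus $(J/I)'\geq k$. Since $F$ is a trial function for every value of $s$, the lower right Dini derivative of $\lambda$ with respect to $s$ is at least $k$. This holds at each $s>0$, and $\lambda$ is continuous in $s$. So $\lambda-ks$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Decrease $m(1)$ by $\kappa$ and apply Lemma~\ref{lem:transport}. Then restore the mass and apply Lemma~\ref{lem:atom}.
\end{proof}

\section{Final steps}\label{sec:final}

\subsection{General strategy}
Let $X\geq240$ and $x^{0.9995}\leq y\leq x$. We use the level function \eqref{eq:level} and define $L$ by
\begin{equation}\label{eq:L}
2L=\log y-\tfrac12X-88.2-3.07\log X.
\end{equation}
Then $0<L\leq X/4$. Take $Q$, $D$ and $K$ from Proposition~\ref{prop:param}.

The second inequality in condition (3) holds because $\log1500+77.7+3.1<88.2$. Using $y\leq x$ and $W<e^{108}$, we also find that
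\[
\log(WDQ^2)\leq\log y-0.17X+20-2\log X,
\]
which gives the second inequality in condition (1). The remaining conditions of Proposition~\ref{prop:sieve} follow from Proposition~\ref{prop:param} and Lemma~\ref{lem:grh}.

By \eqref{eq:mass} and Proposition~\ref{prop:opt}, we have $\lambda(cg)\geq4.0043L+230$. Therefore $(x,x+y]$ contains two primes differing by at most $246$ provided that
\begin{equation}\label{eq:goal}
4.0043L+230-X\geq3.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
First let $X\geq240$ and take $y=x$. By \eqref{eq:L}, the left side of \eqref{eq:goal} is at least
\[
0.001075X-6.147\log X+53.4.
\]
This is smallest at $X=6.147/0.001075=5718.1\ldots$, where it exceeds $6.3$. So \eqref{eq:goal} holds.

Now let $X\leq240$ and put $N=\pi(2x)-\pi(x)$. It suffices to show that $N\geq1+x/246$. By~\cite[Theorem~2]{RS},
\[
\frac{t}{\log t-\frac12}<\pi(t)<\frac{t}{\log t-\frac32}\qquad(t\geq67).
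\]
For $61\leq X\leq240$ this gives
\[
N>\frac{2x}{X+0.2}-\frac{x}{X-1.5}\geq\frac{x}{X+2}\geq\frac{x}{242}\geq1+\frac{x}{246}.
\]
By~\cite[Corollary~3]{RS} we have $N>3x/(5\log x)$ for $x\geq20.5$. This gives $N>x/102\geq1+x/246$ for $246\leq x\leq e^{61}$, and $N\geq2$ for $20.5\leq x\leq246$. Finally, for $5.5\leq x\leq20.5$ the interval $(x,2x]$ contains one of the pairs $\{7,11\}$, $\{11,13\}$, $\{17,19\}$ or $\{23,29\}$. \qed

\subsection{Proof of Theorem~\ref{thm:short}}
Take $y=x^{0.9995}$. The left side of \eqref{eq:goal} is now at least
\[
0.0000739X-6.147\log X+53.4.
\]
This is increasing for $X\geq500000$ and exceeds $9$ at $X=500000$. So \eqref{eq:goal} holds. \qed

\end{document}
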